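\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Sine}{\mathrm{Sine}_\beta}
\newcommand{\AT}{A^{\mathsf T}}

\title{Concavity of the spectral form factor and negative correlations in the $\Sine$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-point statistics of $\Sine$, the bulk limit of the $\beta$-ensembles. For every $0<\beta\le2$ we prove that the spectral form factor is concave on the whole half-line. It follows that the two-point cluster function is a mixture of squared sine kernels, and that the numbers of points in disjoint sets are negatively correlated. The threshold $\beta=2$ is sharp: for $\beta>2$ we show that the ramp of the form factor is strictly convex. The proof of concavity converts the differential equations for the pair correlation into a recursion for spectral moments, and counts the sign changes of its solution.
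\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

\subsection{Background}
The eigenvalues $z_1,\dots,z_N$ of a matrix $U$ from the circular $\beta$-ensemble have a joint density on the unit circle proportional to $\prod_{i<j}|z_i-z_j|^\beta$. When the angles are rescaled to unit mean spacing, they converge as $N\to\infty$ to a stationary point process on $\R$, called $\Sine$~\cite{KS,VV09,Nakano,VV17}. We denote its pair correlation function by $g(x)$. The \emph{spectral form factor} $S$, also called the structure function, is the Fourier transform of $\delta_0+g-1$. Equivalently, for Schwartz functions $f$,
\begin{equation}\label{eq:defS}
\Var\sum_{x\in\Sine}f(x)=\int_\R|\hat f(k)|^2\,S(\dd k),\qquad \hat f(k)=\int_\R f(x)e^{-2\pi\im kx}\,\dd x .
\end{equation}
We write $S(k)$ for the density of this even measure where it exists. Its finite-$N$ counterpart is $N^{-1}\E|\Tr U^n|^2$ at $k=n/N$. The range $0<k<1$ is called the \emph{ramp}.

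For $\beta=2$ the process is determinantal, and
\begin{equation}\label{eq:beta2}
g(x)=1-\frac{\sin^2\pi x}{\pi^2x^2},\qquad S(k)=\min(|k|,1).
\end{equation}
Here $S$ is concave on $[0,\infty)$, and $g\le1$, so that the levels repel at all distances. The Pfaffian formulae show that both properties hold for $\beta=1$ and fail for $\beta=4$~\cite{Forrester}. For general $\beta$ no such structure is available. We ask for which $\beta$ the two properties hold.

Much is known about $g$ and $S$ near the origin and at infinity. Forrester obtained integral formulae for $g$ when $\beta$ is even~\cite[Ch.~13]{Forrester}. Forrester, Jancovici and McAnally~\cite{FJM} computed the first Taylor coefficients of $S$, and Jiang and Matsumoto~\cite{JM} estimated $\E|\Tr U^n|^2$ using Jack polynomials. Representations of $g$ for every $\beta>0$ were found by Qu and Valk\'o~\cite{QV} and by Assiotis and Najnudel~\cite{AN}. Polynomial decay of $g-1$ was proved in~\cite{QV,DM}, and Assiotis then found the leading term at infinity on both sides of $\beta=2$. We use the following part of his result, only to show that our threshold for $g\le 1$ is sharp.

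\begin{theorem}[\cite{Assiotis}]\label{thm:Assiotis}
For $\beta>2$ there is a constant $C_\beta\neq0$ such that
$g(x)-1=C_\beta\,x^{-4/\beta}\cos2\pi x+o(x^{-4/\beta})$ as $x\to\infty$.
\end{theorem}

For $\beta<2$, asymptotic results give the sign of $g-1$ only when $x$ is small or large, and they do not give the shape of $S$. Simulations by Weissman~\cite{Weissman} indicate that the ramp is concave for $\beta<2$ and convex for $\beta>2$. To our knowledge, neither the concavity of $S$ nor the inequality $g\le1$ has been proved for any $\beta$ other than $1$ and $2$. We settle both questions for all $\beta>0$.

\subsection{Main results}

\begin{theorem}[Form factor for $\beta\le2$]\label{thm:concave}
For $0<\beta\le2$, the form factor is a continuous, nondecreasing and concave function on $[0,\infty)$, with $S(0)=0$, $S'(0+)=2/\beta$ and $S(\infty)=1$.
\end{theorem}

Concavity expresses the two-point statistics as an average of rescaled copies of~\eqref{eq:beta2}.

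\begin{theorem}[Pair correlation for $\beta\le2$]\label{thm:pair}
For $0<\beta\le2$ there is a positive random variable $Y$, with $\E[Y]=1$ and $\E[Y^{-1}]=2/\beta$, such that
\begin{equation}\label{eq:mixture}
S(k)=\E\left[\min\left(\frac{|k|}{Y},1\right)\right],\qquad
1-g(x)=\E\left[\frac{\sin^2(\pi Yx)}{\pi^2x^2\,Y}\right].
\end{equation}
For $0<\beta<2$ and every $x\ne0$,
\begin{equation}\label{eq:bounds}
0<1-g(x)<\frac{2}{\beta\pi^2x^2}.
\end{equation}
\end{theorem}

\begin{theorem}[The ramp for $\beta>2$]\label{thm:convex}
For $\beta>2$, the restriction of $S$ to $(0,1)$ is a strictly convex function.
\end{theorem}

\begin{cor}\label{cor:iff}
The following are equivalent: (i) $\beta\le2$; (ii) $S$ is a concave function on $(0,\infty)$; (iii) the numbers of points of $\Sine$ in any two disjoint bounded Borel sets have nonpositive covariance.
\end{cor}

Let $\Sigma^2_\beta(L)$ be the variance of the number of points in an interval of length $L$.

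\begin{cor}\label{cor:variance}
For $0<\beta\le2$ the function $\Sigma^2_\beta$ is increasing and concave, and for every $L>0$
\begin{equation}
\Sigma^2_2(L)\le\Sigma^2_\beta(L)\le\frac2\beta\,\Sigma_2^2\!\left(\frac{\beta L}{2}\right).
\end{equation}
\end{cor}

These statements are proved in Section~\ref{sec:shape}.

\subsection{A recursion for the form factor}
Throughout the paper we write
\[
\kappa=\beta/2,\qquad\gamma=2/\beta .
\]
Our first step parallels the work of Cunden, Mezzadri, Simm and Vivo on the time-delay matrix~\cite{CMSV}, which builds on~\cite{HT,Ledoux}. They transform a linear differential equation for a one-point generating function into a recursion in the order of the moments. For $\beta=1$ their recursion closes only after an auxiliary sequence is added. They also use recursions, in place of closed formulae, to establish positivity properties.

The form factor is itself a moment of a one-point density, because
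\[
N^{-1}\E|\Tr U^n|^2=1+\E\bigl[z_2^n+\dots+z_N^n\,\big|\,z_1=1\bigr].
\]
In the bulk limit the order $k=n/N$ is continuous, so differences in $n$ become derivatives in $k$. For general $\beta$, infinitely many auxiliary functions are needed. The differential equations from which we start are due to Qu and Valk\'o. With $(a)_l$ the rising factorial, put
\begin{equation}\label{eq:c}
c_l=-\frac{(-\kappa)_l}{(1+\kappa)_l},\qquad\text{so that}\qquad c_1=\frac{\kappa}{1+\kappa},\qquad (l+1+\kappa)c_{l+1}=(l-\kappa)c_l .
\end{equation}

\begin{theorem}[Theorem 2 of \cite{QV}]\label{thm:QV}
Let $\beta>0$ and $q_0=1$. The system
\begin{equation}\label{eq:QV}
\lambda q_l'=\im\lambda l\,q_l+\gamma l\bigl[(l+\kappa)q_{l-1}-2l\,q_l+(l-\kappa)q_{l+1}\bigr],\qquad l\ge1,\quad\lambda>0,
\end{equation}
has exactly one solution such that $q_l(0+)=1$ for all $l$ and $\sup_{l,\lambda}|q_l(\lambda)|<\infty$. For this solution,
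\begin{equation}\label{eq:gQV}
g(x)=1-2\sum_{l\ge1}c_l\,\mathrm{Re}\,q_l(2\pi x),\qquad x>0 .
\end{equation}
\end{theorem}

The corresponding recursion for the moments is as follows.

\begin{theorem}[Recursion for $\beta<2$]\label{thm:recursion}
For $0<\beta<2$ there are nonnegative integrable functions $V_1,V_2,\dots$, vanishing for $k<0$, such that
\begin{equation}\label{eq:SV}
S(k)=1-\sum_{l\ge1}V_l(|k|).
\end{equation}
With $V_0=0$, they satisfy, as distributions on $\R$,
\begin{equation}\label{eq:rec}
\bigl((l-k)V_l\bigr)'=\gamma l\bigl[(l-1-\kappa)V_{l-1}-2l\,V_l+(l+1+\kappa)V_{l+1}\bigr]+\delta_{l,1}\,\delta_0 .
\end{equation}
\end{theorem}

We do not solve~\eqref{eq:rec}. We truncate it, show that $l\mapsto V_l''(k)$ has at most the sign pattern $(+,-,+)$, and sum against a quadratic polynomial with the same signs. The difficulty is the factor $l-k$: the system propagates forwards in $k$ where $l>k$, and backwards where $l<k$. We deal with it by a planar argument. Tracing regions of constant sign back to the boundary is classical for parabolic equations~\cite{Matano}, and a related noncrossing principle for Markov chains is due to Fomin~\cite{Fomin}. We construct the $V_l$ from a birth and death chain. A random walk representation of phase moments such as $q_l$ was used earlier by Li, Qu, Valk\'o and Vir\'ag~\cite{LQVV} to prove analyticity in $\beta$.

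\section{The truncated recursion}\label{sec:trunc}
In this section $0<\beta<2$, so that $0<\kappa<1<\gamma$. We fix an integer $M\ge4$.

\subsection{Technical results}
Define the rates
\[
u_l=\gamma(l+1)(l-\kappa),\qquad d_l=\gamma(l-1)(l+\kappa).
\]
For $l\ge 1$ they are all positive, except that $d_1=0$. They satisfy
\begin{equation}\label{eq:rates}
u_l+d_l=2\gamma l^2-2,\qquad u_l-d_l=2(\gamma-1)l .
\end{equation}
Let $A$ be the $M\times M$ matrix given by
\[
(Af)_l=u_l(f_{l+1}-f_l)+d_l(f_{l-1}-f_l),\qquad f_{M+1}=0 .
\]
It generates a birth and death chain on $\{1,\dots,M\}$, killed when it jumps to $M+1$. The lifetime has finite mean, and the eigenvalues of $A$ have negative real parts. Setting $V_{M+1}=0$ in the first $M$ equations of~\eqref{eq:rec} gives
\begin{equation}\label{eq:recM}
\bigl((l-k)V_l\bigr)'=\bigl((\AT-2)V\bigr)_l+\delta_{l,1}\,\delta_0,\qquad 1\le l\le M .
\end{equation}

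\begin{proposition}\label{prop:exist}
The system \eqref{eq:recM} has a unique compactly supported solution $V=V^M$. It has the following properties.
\begin{enumerate}
\item[(i)] Each $V_l^M$ is a nonnegative function supported in $[0,M]$, and is nondecreasing in $M$. The last component $V_M^M$ does not vanish identically on any interval $(k_0,M)$.
\item[(ii)] On $[0,\infty)$, the functions $V_l$ and $V_l'$ are absolutely continuous, and $V_l''$ is continuous except possibly at $k=l$. For $j=0,1,2$ the function $(l-k)V_l^{(j)}$ is absolutely continuous there, and
\begin{equation}\label{eq:flux}
\bigl((l-k)V_l^{(j)}\bigr)'=\bigl((\AT+j-2)V^{(j)}\bigr)_l .
\end{equation}
In particular,
\begin{equation}\label{eq:step}
(l-k)V_l'=\bigl((\AT-1)V\bigr)_l,\qquad (l-k)V_l''=(\AT V')_l .
\end{equation}
\item[(iii)] The initial values are $V(0)=(1,0,\dots,0)$ and
\begin{equation}\label{eq:initial}
\begin{aligned}
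V'(0)&=(1-2\gamma,\ \gamma-1,\ 0,\dots,0),\\
V''(0)&=(\gamma-1)\,(6\gamma-1,\ 2-6\gamma,\ 2\gamma-1,\ 0,\dots,0).
\end{aligned}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:decay}
For every $R>0$ and $p>0$ there is a constant $C$, independent of $M$, such that $V^M_l(k)\le Cl^{-p}$ whenever $0\le k\le R$ and $2R\le l\le M$.
\end{proposition}

The next theorem is the main step.

\begin{theorem}[Sign changes]\label{thm:signs}
Let $k\in(0,M)$ be a noninteger. There are integers $a_0,a,b\in(k,M]$ such that, for all $1\le l\le M$,
\begin{equation}\label{eq:signs}
(l-a_0)\,V_l'(k)\ge0,\qquad (l-a)(l-b)\,V_l''(k)\ge0 .
\end{equation}
\end{theorem}

\subsection{Proofs of the technical results}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
For $s\ge0$ and $w\in\R^M$, consider the more general system
\begin{equation}\label{eq:general}
\bigl((l-k)Z_l\bigr)'=\bigl((\AT-s)Z\bigr)_l+l\,w_l\,\delta_0
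\end{equation}
for compactly supported distributions $Z_1,\dots,Z_M$ on $\R$.

\emph{Uniqueness.} Let $D=\mathrm{diag}(1,\dots,M)$. The moments $m_n=\langle Z,k^n\rangle\in\R^M$ satisfy
\begin{equation}\label{eq:moments}
(s-\AT)m_0=Dw,\qquad (n+s-\AT)m_n=nD\,m_{n-1}\quad(n\ge1).
\end{equation}
The matrices on the left are invertible, and a compactly supported distribution is determined by its moments.

\emph{Existence.} Let $L_t$ be the chain generated by $A$, with lifetime $\zeta$, and write $\E_i$ for the expectation when $L_0=i$. Let $X_t$ solve $\dot X_t=L_t-X_t$ with $X_0=0$. Then $0\le X_t<M$ for $t<\zeta$. By Dynkin's formula, the finite signed measures
\begin{equation}\label{eq:green}
Z_l(\dd k)=\sum_{i=1}^M i\,w_i\,\E_i\int_0^\zeta e^{-st}\,\mathbf 1\{L_t=l,\ X_t\in\dd k\}\,\dd t
\end{equation}
solve~\eqref{eq:general}. We denote this solution by $G_s[w]$.

\emph{Regularity.} By~\eqref{eq:general}, $\varphi_l=(l-k)Z_l$ is a function of bounded variation. Thus $Z_l$ has the density $\varphi_l/(l-k)$ away from $k=l$. This density is integrable, so both one-sided limits of $\varphi_l$ at $l$ are zero. Hence the left side of~\eqref{eq:general} has no atom at $l$. Neither have $Z_{l\pm1}$, and the diagonal entries of $\AT-s$ are nonzero, so $Z_l$ has no atom at $l$. Therefore every $Z_l$ is an integrable function. It follows that $\varphi_l$ is absolutely continuous on $[0,\infty)$, and that $Z_l(0+)=w_l$.

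\emph{Differentiation.} Let $s\ge1$, $Z=G_s[w]$ and $W=Z'-w\delta_0$. Equation~\eqref{eq:general} reads $(l-k)W_l=((\AT-s+1)Z)_l$. Differentiating it and using uniqueness, we obtain
\[
W=G_{s-1}[\tilde w],\qquad \tilde w=D^{-1}(\AT-s+1)w .
\]
Now $V=G_2[(1,0,\dots,0)]$. Applying this rule twice gives (ii). It also gives $V'(0)=D^{-1}(\AT-1)V(0)$ and $V''(0)=D^{-1}\AT V'(0)$, which evaluate to~\eqref{eq:initial}.

Finally, (i) follows from~\eqref{eq:green}. Increasing $M$ only delays the killing. Moreover, with positive probability the chain reaches $M$ and stays there until $X_t$ exceeds any given $k_0<M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
For integers $p\ge0$ put $\mu_p=\sum_l l^p\int_0^RV_l\,\dd k$. By~\eqref{eq:green}, $\mu_0\le1/2$. By~\eqref{eq:rates}, the vector $f_l=l^p$ satisfies $(Af)_l\le C_pl^p$, with $C_p\ge0$ independent of $M$. Multiply~\eqref{eq:flux} for $j=0$ by $l^p(R-k)$, integrate by parts over $[0,R]$, and sum over $l$. This gives
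\[
\sum_l l^p\int_0^R(l-k)V_l\,\dd k\le R+C_pR\,\mu_p ,
\]
and hence $\mu_{p+1}\le R+(1+C_p)R\mu_p$. So every $\mu_p$ is bounded uniformly in $M$. For $k\le R$, equation~\eqref{eq:flux} also gives
\[
(l-k)V_l(k)\le\delta_{l,1}+Cl^2\int_0^R(V_{l-1}+V_{l+1})\,\dd k .
\]
Since $l-k\ge l/2$ when $l\ge2R$, the claim follows.
\end{proof}

We turn to Theorem~\ref{thm:signs}. Fix $j\in\{1,2\}$ and put $Z=(-1)^jV^{(j)}$. Draw $k$ horizontally and $l$ vertically. A \emph{site} is a point $(k,l)$ with $0\le k<M$, $l\in\{1,\dots,M\}$ and $k\neq l$. It is \emph{upper} if $l>k$ and \emph{lower} if $l<k$. It is \emph{positive} if $Z_l(k)>0$ and \emph{negative} if $Z_l(k)<0$.

A \emph{path} is a polygonal curve made of finitely many moves between sites, each of one of two kinds:
\begin{itemize}
\item a vertical move from $(k,l)$ to $(k,l\pm1)$;
\item a horizontal move along row $l$ towards the point $(l,l)$, without reaching it.
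\end{itemize}
Horizontal moves thus go to the right at upper sites and to the left at lower sites. A path is positive, or negative, if all the sites on it are. A positive path and a negative path never meet, because two paths that meet have a site in common.

We call the positive and negative sites with $k=0$ \emph{sources}. By~\eqref{eq:initial}, the only negative source is $(0,2)$. The positive sources are $(0,1)$ and, when $j=2$, also $(0,3)$.

\begin{lemma}\label{lem:paths}
Every positive site is the endpoint of a positive path starting at a source. The same holds for negative sites and negative paths.
\end{lemma}

\begin{proof}
Let $B$ be the set of positive sites for which the claim fails, and let $B_l=\{k:(k,l)\in B\}$. Clearly $0\notin B_l$. The set of $k>0$ for which $(k,l)$ is a positive site is a countable union of disjoint open intervals $I$, each lying on one side of $l$. Call the end of $I$ farther from $l$ its \emph{upstream} end.

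Suppose that $B_l\cap I$ is not empty. If a site of $I$ can be reached, so can every site of $I$ downstream of it. Hence $B_l\cap I$ is an interval of positive length adjacent to the upstream end. At that end $Z_l$ vanishes, since otherwise the end would be a positive source and all of $I$ could be reached. The integral of $((l-k)Z_l)'$ over $B_l\cap I$ therefore equals the value of $|l-k|Z_l$ at the downstream end of $B_l\cap I$, which is nonnegative. Summing over $I$ and $l$, and using~\eqref{eq:flux} with $j\le2$, we obtain
\[
0\le\sum_l\int_{B_l}(\AT Z)_l\,\dd k .
\]
Let $\chi_l(k)$ be the indicator function of $B_l$. A positive vertical neighbour of a site of $B$ also belongs to $B$. Hence $Z_{l\pm1}\le\chi_{l\pm1}Z_{l\pm1}$ almost everywhere on $B_l$. The off-diagonal entries of $A$ are nonnegative, so
\[
0\le\int\sum_l\chi_l\,\bigl(\AT(\chi Z)\bigr)_l\,\dd k=\int\sum_l\chi_lZ_l\,(A\chi)_l\,\dd k ,
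\]
where $\chi Z$ is the componentwise product. If $\chi_l(k)=1$, then $Z_l(k)>0$ and $(A\chi)_l\le0$. For the largest such $l$ we have $(A\chi)_l\le-u_l<0$. Thus every $B_l$ has measure zero, and is therefore empty. The same argument applies to $-Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
We use the following observation twice. Let $\Gamma$ be a path from $k=0$ to $k=k_0$ along which $k$ is nondecreasing. It meets each vertical line of the strip $0\le k\le k_0$ in a closed interval. The points of the strip above $\Gamma$ and those below $\Gamma$ form disjoint relatively open sets. So a path that stays in the strip and avoids $\Gamma$ remains on one side of $\Gamma$.

\medskip\noindent
\emph{Step 1: for every $k_0<M$, some positive path from $(0,1)$ reaches the region $k>k_0$.}

By Proposition~\ref{prop:exist}, $V_M(M)=V_M'(M)=0$. Hence
\[
V_M(k)=\int_k^M(y-k)^{j-1}Z_M(y)\,\dd y .
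\]
Since $V_M$ takes positive values arbitrarily close to $M$, there are positive sites $(y_+,M)$ with $y_+$ arbitrarily close to $M$. For $j=1$, Lemma~\ref{lem:paths} completes the step.

Let $j=2$. The function $V_M$ is nonnegative, is not identically zero, and vanishes at $0$ and $M$. It is therefore not convex, and there is a negative site $(y_-,M)$ with $y_->0$. By Lemma~\ref{lem:paths}, a negative path joins $(0,2)$ to it. Choose $y_+>\max(y_-,k_0)$. The four points
\[
(0,2),\quad(0,3),\quad(y_-,M),\quad(y_+,M)
\]
lie in this cyclic order on the boundary of the rectangle $[0,M]\times[1,M]$. Every path from $(0,3)$ to $(y_+,M)$ therefore meets the negative path. So the positive path to $(y_+,M)$ given by Lemma~\ref{lem:paths} starts at $(0,1)$.

\medskip\noindent
\emph{Step 2: no lower site is negative.}

Otherwise there is a negative path from $(0,2)$ to a lower site. Stop it at its first lower site $(k_0,l_0)$, and call the stopped path $\Gamma$. Its last move is vertical, and all its horizontal moves go to the right. The source $(0,1)$ is below $\Gamma$, so a positive path from $(0,1)$ stays below $\Gamma$ until it leaves the strip $0\le k\le k_0$. But a site $(k_0,l)$ below $\Gamma$ has $l<l_0<k_0$, and no move to the right is allowed from it. The positive path can never leave the strip, which contradicts Step~1.

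\medskip\noindent
\emph{Step 3: the signs in one column.}

Fix a noninteger $k\in(0,M)$. Suppose that $(k,l_1)$ is negative and $(k,l_2)$ is positive, with $l_1<l_2$. Let $\Gamma_1$ be a negative path from $(0,2)$ to $(k,l_1)$. By Step~2 all its sites are upper, so it never moves to the left.

Take a positive path from a source to $(k,l_2)$, and follow it backwards. It begins above $\Gamma_1$. Every site above $\Gamma_1$ is upper, so each horizontal move, followed backwards, goes to the left. The path therefore stays in the strip between the abscissae $0$ and $k$, and above $\Gamma_1$. In particular, its source lies above $(0,2)$.

For $j=1$ there is no such source. Hence no positive site of the column lies above a negative one.

For $j=2$, suppose in addition that $(k,l_3)$ is negative for some $l_3>l_2$. Let $\Gamma_3$ be a negative path from $(0,2)$ to this site; it too never moves to the left. Our positive path lies in the strip and ends below $\Gamma_3$, so its source lies below $(0,2)$. This is a contradiction. Hence no positive site of the column lies between two negative ones.

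\medskip
To conclude, let $a_0$ be the lowest negative row of the column for $j=1$. Let $a$ and $b$ be the lowest and highest negative rows for $j=2$. If there is no negative row, take the corresponding integers equal to $M$. All three exceed $k$ by Step~2, and~\eqref{eq:signs} follows from Step~3.
\end{proof}

\section{The shape of the form factor}\label{sec:shape}

\subsection{Concavity for $\beta\le2$}
For $\beta=2$, Theorems~\ref{thm:concave} and~\ref{thm:pair} follow from~\eqref{eq:beta2}, with $Y=1$. We therefore assume that $0<\beta<2$.

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
By~\eqref{eq:c}, $c_l>0$ and $2\kappa c_l=(l+\kappa)c_l-(l+1+\kappa)c_{l+1}$. Since $c_l=O(l^{-1-2\kappa})$, it follows that
\begin{equation}\label{eq:sumc}
\sum_{l\ge1}c_l=\tfrac12 .
\end{equation}
Write $\int V_l^M\,\dd k=c_lh_l$, and set $h_0=1$ and $h_{M+1}=0$. The first equation in~\eqref{eq:moments} becomes
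\[
(l-\kappa)(h_l-h_{l+1})=(l+\kappa)(h_{l-1}-h_l),\qquad 1\le l\le M .
\]
The $M+1$ differences $h_l-h_{l+1}$ sum to $1$, so they are positive and increasing in $l$. Thus $1-l/(M+1)\le h_l\le1$.

As $M\to\infty$, the function $V_l^M$ therefore increases to a function $V_l$ with integral $c_l$. The convergence holds in $L^1$, so the limit satisfies~\eqref{eq:rec}. Define
\[
q_l(\lambda)=c_l^{-1}\int_0^\infty e^{\im\lambda k}V_l(k)\,\dd k .
\]
These functions are continuous, bounded by $1$ in modulus, and equal to $1$ at $\lambda=0$. The same transform sends $((l-k)V_l)'$ to $c_l(\lambda q_l'-\im\lambda lq_l)$. By~\eqref{eq:c}, it sends~\eqref{eq:rec} to~\eqref{eq:QV}; the term $\delta_0$ supplies $c_1^{-1}=\gamma(1+\kappa)q_0$. The equations hold as distributions, and hence classically for $\lambda>0$. Theorem~\ref{thm:QV} now gives
\begin{equation}\label{eq:gF}
1-g(x)=\int_\R F(|k|)\,e^{2\pi\im kx}\,\dd k,\qquad F=\sum_{l\ge1}V_l ,
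\end{equation}
which is equivalent to~\eqref{eq:SV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
We return to $V=V^M$ and put $F_M=\sum_{l\le M}V_l$, so that $F_M$ increases to $F$. By~\eqref{eq:rates}, $A$ sends the constant vector $1$ to $-u_M\delta_{l,M}$, and the vector $f_l=l$ to $2(\gamma-1)l-(M+1)u_M\delta_{l,M}$. Summing~\eqref{eq:step} against these two vectors gives, at noninteger $k\in(0,M)$,
\begin{align}
\sum_l(l-k)V_l'&=-F_M-u_MV_M,\label{eq:sum1}\\
\sum_l(l-k)V_l''&=-u_MV_M',\label{eq:sum2}\\
\sum_l l(l-k)V_l''&=2(\gamma-1)\sum_l lV_l'-(M+1)u_MV_M'.\label{eq:sum3}
\end{align}

\emph{Monotonicity.} By Theorem~\ref{thm:signs} and~\eqref{eq:sum1},
\[
0\le\sum_l(l-a_0)V_l'=-F_M-u_MV_M-(a_0-k)F_M' .
\]
Since $a_0>k$, we get $F_M'\le0$. With Proposition~\ref{prop:exist}, this shows that $0<F_M\le1$ on $[0,M)$. Using~\eqref{eq:sum1} again,
\begin{equation}\label{eq:firstmoment}
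\sum_l lV_l'=kF_M'-F_M-u_MV_M\le-F_M .
\end{equation}

\emph{Convexity.} We have the identity
\[
(l-a)(l-b)=(a-k)(b-k)+(l-k)(l+k-a-b).
\]
Sum it against $V_l''$. By Theorem~\ref{thm:signs}, \eqref{eq:sum2} and~\eqref{eq:sum3},
\[
0\le(a-k)(b-k)F_M''+2(\gamma-1)\sum_l lV_l'-(M+1+k-a-b)\,u_MV_M' .
\]
As $a,b\in(k,M]$, we have $|M+1+k-a-b|\le M+1$. Hence, by~\eqref{eq:firstmoment},
\begin{equation}\label{eq:key}
(a-k)(b-k)\,F_M''(k)\ge2(\gamma-1)F_M(k)-(M+1)\,u_M\,|V_M'(k)| .
\end{equation}

Fix $R>0$ and an integer $M_0>\max(R,3)$. For $k\le R$ and $M\ge M_0$, the first term on the right of~\eqref{eq:key} is at least $2(\gamma-1)F_{M_0}(R)>0$. By~\eqref{eq:step} and Proposition~\ref{prop:decay}, the second term tends to zero uniformly on $[0,R]$ as $M\to\infty$. So, for large $M$, we have $F_M''>0$ at all nonintegers in $(0,R)$. Since $F_M'$ is absolutely continuous, $F_M$ is convex on $[0,R]$.

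The limit $F$ is therefore convex and nonincreasing on $[0,\infty)$. It is continuous at $0$ with $F(0)=1$, because $F_M\le F\le1$. It tends to zero at infinity, because it is integrable.

\emph{Derivatives at the origin.} On $[0,1/2]$ we may differentiate~\eqref{eq:step} once more, which gives $(l-k)V_l'''=((\AT+1)V'')_l$. Proposition~\ref{prop:decay} with $R=1/2$ then shows that $F_M$ is bounded in $C^3[0,1/2]$, uniformly in $M$. Hence $F_M\to F$ in $C^2[0,1/2]$, and~\eqref{eq:initial} gives
\begin{equation}\label{eq:origin}
F'(0)=-\gamma,\qquad F''(0)=2\gamma(\gamma-1)>0 .
\end{equation}
Since $S=1-F$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
We use the representation behind P\'olya's criterion~\cite{Polya}. The function $F$ is convex and tends to zero, so
\[
F(k)=\int_{(0,\infty)}(y-k)_+\,F''(\dd y).
\]
Since $F(0)=1$, the measure $yF''(\dd y)$ is the law of a positive random variable $Y$, and $F(k)=\E[(1-k/Y)_+]$. By~\eqref{eq:sumc}, $\E[Y]=2\int_0^\infty F=1$. By~\eqref{eq:origin}, $\E[Y^{-1}]=\gamma$. This proves the first formula in~\eqref{eq:mixture}, and the second follows from~\eqref{eq:gF}.

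By~\eqref{eq:origin}, $Y$ has a positive density on some interval $(0,\varepsilon)$. For $x\neq0$ we thus have $0<\sin^2(\pi Yx)<1$ with positive probability, which gives~\eqref{eq:bounds}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variance}]
We have $\Sigma_\beta^2(L)=L-2\int_0^L(L-x)(1-g(x))\,\dd x$. So~\eqref{eq:mixture} gives
\[
\Sigma_\beta^2(L)=\E\bigl[Y^{-1}\Sigma_2^2(YL)\bigr].
\]
Put $r(x)=\sin^2(\pi x)/(\pi x)^2$. The derivative of $\Sigma_2^2$ is $2\int_L^\infty r$, so $\Sigma_2^2$ is increasing and concave. Hence so is $\Sigma_\beta^2$. The upper bound is Jensen's inequality for the probability measure with density $\kappa Y^{-1}$, under which $Y$ has mean $\kappa$.

For the lower bound, since $\E[Y]=1$, it is enough to show that $\Sigma_2^2(y)/y$ is convex. Its second derivative is
\[
\frac{2}{y^3}\left(2\int_0^yx\,r(x)\,\dd x-y^2r(y)\right).
\]
For $y\le1$ this is nonnegative, because $r$ decreases on $[0,1]$. For $y\ge1$ we have
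\[
2\int_0^yx\,r(x)\,\dd x\ge\frac{2}{\pi^2}\int_0^1\sin^2(\pi x)\,\dd x=\frac1{\pi^2}\ge y^2r(y).\qedhere
\]
\end{proof}

\subsection{Convexity of the ramp for $\beta>2$}
For $\beta>2$ the rate $u_1$ is negative, and Section~\ref{sec:trunc} does not apply. We use instead the Jack polynomial expansion of Jiang and Matsumoto~\cite{JM}.

Let $\langle\cdot,\cdot\rangle$ be the scalar product on symmetric functions obtained by treating the power sums $p_n$ as independent circularly symmetric complex Gaussians of variance $\gamma n$. The Jack functions $P_\nu$ with parameter $\gamma$, suitably normalized, form an orthonormal basis. In the circular $\beta$-ensemble, for partitions $\nu,\mu$ of size at most $N$,
\begin{equation}\label{eq:jack}
\E\bigl[P_\nu\overline{P_\mu}\bigr]=\delta_{\nu\mu}\,\Phi_\nu(1/N),\qquad
\Phi_\nu(y)=\prod_{(i,j)\in\nu}\frac{1+(\gamma(j-1)-(i-1))y}{1+(\gamma j-i)y};
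\end{equation}
see~\cite[Ch.~VI, \S10]{Macdonald} and~\cite{JM}.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Put $\eta=1-\gamma\in(0,1)$.

\emph{Convexity in $1/N$.} Let $|\nu|=n$ and $0\le y<1/n$. Then $\Phi_\nu=e^{h}$, where
\[
h(y)=\sum_{(i,j)\in\nu}\int_{\gamma j-i}^{\gamma j-i+\eta}\frac{y\,\dd s}{1+sy}.
\]
In each integral $|s|<n$. Hence $0\le h\le ny/(1-ny)$, and
\[
(yh)''=\sum_{(i,j)\in\nu}\int_{\gamma j-i}^{\gamma j-i+\eta}\frac{2\,\dd s}{(1+sy)^3}\ge\frac{\eta n}{4}.
\]
It follows that $(y\Phi_\nu)''=\Phi_\nu\,\bigl((yh)''+y(h')^2\bigr)\ge\eta n/4$.

The weights $\pi_n(\nu)=|\langle p_n,P_\nu\rangle|^2/(\gamma n)$ sum to $1$. For $0\le k<1$ define
\[
S_n(k)=\gamma k\sum_{|\nu|=n}\pi_n(\nu)\,\Phi_\nu(k/n).
\]
By~\eqref{eq:jack} and the estimates above,
\begin{equation}\label{eq:Sn}
\frac{\E|\Tr U^n|^2}{N}=S_n\!\left(\frac nN\right)\quad(n<N),\qquad
0\le S_n(k)\le e^{k/(1-k)},\qquad S_n''\ge\frac{\gamma\eta}4 .
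\end{equation}
In particular, the $S_n$ are uniformly Lipschitz on compact subsets of $(0,1)$.

\emph{The bulk limit.} Extend the rescaled angles periodically to a stationary point process $\Xi_N$ on $\R$. For a Schwartz function $f$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{x\in\Xi_N}f(x)=\frac1N\sum_{n\in\mathbb Z}\hat f(n/N)\,\Tr U^n .
\end{equation}
Choose $f\ge0$ with $f\ge1$ on $[0,1]$ and with $\hat f$ supported in $[-1/4,1/4]$. Then~\eqref{eq:poisson} equals $\hat f(0)+2\,\mathrm{Re}\,H$, where $H=N^{-1}\sum_{1\le n\le N/4}\hat f(n/N)p_n$. The symmetric function $H^2$ has degree at most $N/2$, and $\Phi_\nu(1/N)\le e$ for $|\nu|\le N/2$. Therefore
\[
\E|H|^4\le e\,\langle H^2,H^2\rangle=2e\,\langle H,H\rangle^2=O(1).
\]
So the number of points of $\Xi_N$ in a unit interval has a bounded fourth moment. Since $\Xi_N$ converges in law to $\Sine$, the covariances of Schwartz linear statistics converge as well. By~\eqref{eq:defS}, \eqref{eq:Sn} and~\eqref{eq:poisson}, for every $\phi\in C_c^\infty(0,1)$,
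\[
I_N:=\frac1N\sum_{1\le n<N}(\phi S_n)(n/N)\longrightarrow\int\phi(k)\,S(\dd k).
\]

\emph{Averaging over $N$.} The logarithmic means $(\log T)^{-1}\sum_{N\le T}I_N/N$ have the same limit. Exchange the sums over $N$ and $n$. By comparison with a Riemann sum,
\[
\sum_{N>n}\frac{(\phi S_n)(n/N)}{N^2}=\frac1n\int\phi S_n\,\dd k+O(n^{-2}).
\]
Suppose that $\phi$ is supported in $[\varepsilon,1-\varepsilon]$. The restriction $N\le T$ has no effect for $n\le\varepsilon T$, and the terms with $\varepsilon T<n\le T$ contribute $O(1)$. Thus
\[
\int\phi(k)\,S(\dd k)=\lim_{T\to\infty}\frac1{\log T}\sum_{n\le T}\frac1n\int\phi S_n\,\dd k .
\]
With~\eqref{eq:Sn}, this gives $S''\ge\gamma\eta/4$ on $(0,1)$ in the sense of distributions. Hence $S$ is a strictly convex function there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Theorems~\ref{thm:concave} and~\ref{thm:convex} show that (i) and (ii) are equivalent. The covariance of the counts in disjoint sets $B_1,B_2$ is $\int_{B_1}\int_{B_2}(g(x-y)-1)\,\dd y\,\dd x$. For $\beta\le2$ it is nonpositive by Theorem~\ref{thm:pair}. For $\beta>2$, Theorem~\ref{thm:Assiotis} gives an interval on which $g>1$, so (iii) fails.
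\end{proof}

\section{Conclusions and remarks}
We have shown that the $\Sine$ form factor is concave, and that the pair correlations are nonpositive at all distances, exactly when $\beta\le2$. For $\beta>2$ the ramp is strictly convex. This confirms, in the bulk limit, the behaviour observed in~\cite{Weissman}.

Three features of the recursion~\eqref{eq:rec} make the proof work. Its off-diagonal coefficients are positive when $\beta<2$. The constant $2$ in~\eqref{eq:recM} allows two differentiations without losing the maximum principle behind Lemma~\ref{lem:paths}. Finally, the untruncated birth and death generator preserves linear functions, which closes the identities~\eqref{eq:sum1}--\eqref{eq:sum3}.

Our results concern two-point statistics in the limit $N\to\infty$. We have not proved that $n\mapsto\E|\Tr U^n|^2$ is concave at finite $N$ when $\beta<2$. Nor do we know whether $\Sine$ is negatively associated in that range, a property stronger than Corollary~\ref{cor:iff}(iii).

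\appendix
\section{Explicit values}
Table~\ref{tab:1} lists the first derivatives at the origin. They are generated by
\[
l\,V_l^{(j+1)}(0)=\bigl((\AT+j-1)V^{(j)}(0)\bigr)_l .
\]
The last row gives
\[
S(k)=\gamma k\bigl[1+(1-\gamma)k+(1-\gamma)^2k^2+\cdots\bigr],
\]
in agreement with~\cite{FJM}.

\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\toprule
$l$ & $V_l(0)$ & $V_l'(0)$ & $V_l''(0)/(\gamma-1)$ & $V_l'''(0)/(\gamma-1)$\\
\midrule
$1$ & $1$ & $1-2\gamma$ & $6\gamma-1$ & $-24\gamma^2+18\gamma-1$\\
$2$ & $0$ & $\gamma-1$ & $2-6\gamma$ & $36\gamma^2-25\gamma+3$\\
$3$ & $0$ & $0$ & $2\gamma-1$ & $-24\gamma^2+18\gamma-3$\\
$4$ & $0$ & $0$ & $0$ & $6\gamma^2-5\gamma+1$\\
\midrule
sum & $1$ & $-\gamma$ & $2\gamma$ & $-6\gamma(\gamma-1)$\\
\bottomrule
\end{tabular}
\caption{Initial values computed from the recursion~\eqref{eq:rec}, with $\gamma=2/\beta$.}
\label{tab:1}
\end{table}

For $\beta=1$ the classical formula~\cite{Forrester} is
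\[
S(k)=\begin{cases}2k-k\log(1+2k),&0\le k\le1,\\[1mm] 2-k\log\dfrac{2k+1}{2k-1},&k\ge1.\end{cases}
\]
The variable $Y$ of Theorem~\ref{thm:pair} then has density $1-(1+2y)^{-2}$ on $(0,1)$ and $8y/(4y^2-1)^2$ on $(1,\infty)$. These two parts have masses $2/3$ and $1/3$.

\begin{thebibliography}{99}
\bibitem{Assiotis} T. Assiotis, BKT transition for $\mathsf{Sine}_\beta$, arXiv:2610.13484.
\bibitem{AN} T. Assiotis and J. Najnudel, Moments of C$\beta$E field partition function, $\mathsf{Sine}_\beta$ correlations and stochastic zeta, arXiv:2602.08739.
\bibitem{CMSV} F. D. Cunden, F. Mezzadri, N. Simm and P. Vivo, Large-$N$ expansion for the time-delay matrix of ballistic chaotic cavities, J. Math. Phys. \textbf{57}, 111901 (2016).
\bibitem{DM} L. Dumaz and M. Malvy, Long-range correlation of the Sine$_\beta$ point process, arXiv:2603.15289.
\bibitem{Fomin} S. Fomin, Loop-erased walks and total positivity, Trans. Amer. Math. Soc. \textbf{353}, 3563 (2001).
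\bibitem{Forrester} P. J. Forrester, \emph{Log-Gases and Random Matrices} (Princeton University Press, 2010).
\bibitem{FJM} P. J. Forrester, B. Jancovici and D. S. McAnally, Analytic properties of the structure function for the one-dimensional one-component log-gas, J. Stat. Phys. \textbf{102}, 737 (2001).
\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, Random matrices with complex Gaussian entries, Expo. Math. \textbf{21}, 293 (2003).
\bibitem{JM} T. Jiang and S. Matsumoto, Moments of traces of circular beta-ensembles, Ann. Probab. \textbf{43}, 3279 (2015).
\bibitem{KS} R. Killip and M. Stoiciu, Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles, Duke Math. J. \textbf{146}, 361 (2009).
\bibitem{Ledoux} M. Ledoux, A recursion formula for the moments of the Gaussian orthogonal ensemble, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{45}, 754 (2009).
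\bibitem{LQVV} Y. Li, Y. Qu, B. Valk\'o and B. Vir\'ag, Analyticity of Sine$_\beta$ pair correlations, arXiv:2611.26344.
\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed. (Oxford University Press, 1995).
\bibitem{Matano} H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29}, 401 (1982).
\bibitem{Nakano} F. Nakano, Level statistics for one-dimensional Schr\"odinger operators and Gaussian beta ensemble, J. Stat. Phys. \textbf{156}, 66 (2014).
\bibitem{Polya} G. P\'olya, Remarks on characteristic functions, in \emph{Proceedings of the Berkeley Symposium on Mathematical Statistics and Probability} (University of California Press, 1949), p.~115.
\bibitem{QV} Y. Qu and B. Valk\'o, On the pair correlation function of the Sine$_\beta$ process, arXiv:2509.15446 (revised version, 2026).
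\bibitem{VV09} B. Valk\'o and B. Vir\'ag, Continuum limits of random matrices and the Brownian carousel, Invent. Math. \textbf{177}, 463 (2009).
\bibitem{VV17} B. Valk\'o and B. Vir\'ag, The Sine$_\beta$ operator, Invent. Math. \textbf{209}, 275 (2017).
\bibitem{Weissman} D. Weissman, Exploring continuous beta-ensembles: a Python implementation for random matrix spectral statistics, arXiv:2608.27224, Section~6.3.
\end{thebibliography}

\end{document}
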